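\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{tabel}[theorem]{Table}
\numberwithin{equation}{theorem}

\begin{document}
\title{On the question of Ekedahl and Serre in genus 56.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction, notation and results.}

In this note we construct a curve of genus $56$ whose Jacobian is completely
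decomposable, that is, isogenous over $\CC$ to a product of elliptic curves.
Ekedahl and Serre \cite{ES} asked in 1993 whether such curves exist in every
genus, and $56$ was the smallest genus for which the answer was not known
(see \cite{PS}). Our curve is defined over $\QQ$, and it is a quotient of a
Hurwitz curve of genus $385$. Together with earlier work, it gives a positive
answer in all genera up to $58$. The question for arbitrary genus remains open.

Curves are smooth, projective and connected, over $\CC$ unless we say
otherwise. The Jacobian of a curve $Z$ is written $J(Z)$, and $\sim$ stands
for isogeny.

Let $L=\SL_2(\FF_8)$, a group of order $504$. Let $U$ be its subgroup of upper
triangular unipotent matrices and $T$ its diagonal subgroup. The group $U$ is
elementary abelian of order $8$, and $T$, of order $7$, permutes the
involutions of $U$ transitively. All involutions of $L$ are conjugate, and
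those in $U$ have centralizer $U$. The Sylow $3$-subgroups of $L$ are cyclic,
and a subgroup of order $3$ has a dihedral normalizer of order $18$. Let
$N=\FF_8^2$ be the natural module. The group $L$ is transitive on the $63$
non-zero vectors of $N$, and a non-zero vector of $N^U$ has stabilizer $U$. An
element of order $3$ has characteristic polynomial $z^2+z+1$ on $N$, so it
fixes no non-zero vector.

Put $\zeta=e^{2\pi i/7}$. Let $\cE$ be the set of subsets of $\ZZ/7\ZZ$ of even
cardinality, which is a group of order $64$ under symmetric difference. For $S$
in $\cE$ we put
\begin{equation}
f_S=\prod_{j\in S}(x-\zeta^j).
\end{equation}
If $S$ is not empty, $C_S$ denotes the curve $y^2=f_S$, of genus $|S|/2-1$. The
empty set and the seven translates of $\{0,3,5,6\}$ form a subgroup $\cD$ of
$\cE$. We write $w$ for the following coset of $\cD$:
\begin{equation}\label{eq:coset}
\begin{gathered}
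\{1,3\},\quad \{2,6\},\quad \{4,5\},\quad \{1,2,3,4,5,6\},\\
\{0,1,2,4\},\quad \{0,1,5,6\},\quad \{0,2,3,5\},\quad \{0,3,4,6\}.
\end{gathered}
\end{equation}
Six elliptic curves will occur. We let $E_0$, $E_1$, $E_2$, $E_3$ be the
$J(C_S)$ for the four sets in the second line of (\ref{eq:coset}), in that
order, and we let $E_+$ and $E_-$ be the Jacobians of the genus one curves
\begin{equation}\label{eq:Epm}
v^2=(u\pm2)(u^3+u^2-2u-1).
\end{equation}

Our construction starts from the Fricke--Macbeath curve. See \cite{Mac1} for
its existence and \cite{Mac2} for its uniqueness.

\begin{theorem}[Fricke, Macbeath]\label{thm:FM}
Up to isomorphism of curves over $\PP^1$, there is exactly one Galois cover
$F\to\PP^1$ with group isomorphic to $L$ that is ramified only over $0$, $1$
and $\infty$, with indices $2$, $3$ and $7$. The genus of $F$ is $7$.
\end{theorem}

The Jacobian of $F$ is known to be isogenous to the seventh power of an
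elliptic curve (see \cite{Hid}). Ekedahl and Serre obtained completely
decomposable Jacobians, of dimension up to $1297$, from modular curves and from
coverings of curves of small genus. Paulhus and Rojas \cite{PR} found many more
by a computer search through group actions and their intermediate quotients;
among their examples is a Hurwitz curve of genus $129$. Rodr\'{\i}guez and
Rojas \cite{RR} added genus $101$. Paulhus and Sutherland \cite{PS} added
thirteen genera by means of modular curves, and collected all the known genera
in a list which begins with $0,\dots,55,57,58$. Auffarth \cite{Auf} has since
found examples of genus $889$ and $1777$. As in \cite{PR}, we will use an
intermediate quotient of a Galois cover. The criterion of \cite{PR} does not
apply to it, however, because the group algebra leaves one abelian surface
undecomposed. We will identify this surface as the Jacobian of an explicit
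curve of genus two, and that curve has an extra involution. No machine
computation is needed.

We work in the category of complex abelian varieties up to isogeny, in which
every idempotent has an image. For a finite group $K$ acting on a curve $Z$ we
have
\begin{equation}
\varepsilon_K\,J(Z)\sim J(Z/K),\qquad\text{where}\quad
\varepsilon_K=\frac1{|K|}\sum_{g\in K}g .
\end{equation}
That relations between such idempotents give isogenies is the method of Kani
and Rosen \cite{KR}. We use it in the form given by Edixhoven \cite{Edi}:
idempotents of equal rank in a matrix algebra are conjugate, and conjugate
idempotents have isomorphic images. We also need the simplest case of the
method. If $Z\to\PP^1$ is Galois with group of exponent $2$, then the
idempotents of the characters of the group give
\begin{equation}\label{eq:exp2}
J(Z)\sim\prod_{Z'}J(Z'),
\end{equation}
where $Z'$ runs through the intermediate covers of degree $2$ over $\PP^1$.

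The construction rests on two propositions, which are proved in Sections 2
and~3. We identify the non-zero elements of $\rH^1(F,\FF_2)$ with the
unramified double covers of $F$. Part (i) of the first proposition is
Macbeath's description of $F$ (see \cite{Mac1,Hid}).

\begin{proposition}\label{prop:V}
{\rm(i)} The curve $F/U$ has genus zero. It has a coordinate $x$ on which $T$
acts through the seventh roots of unity, and for which
$\CC(F)=\CC(x)(\sqrt{f_S}:S\in\cD)$.

{\rm(ii)} Sending $S$ to the cover $\CC(F)(\sqrt{f_S})$ identifies $\cE/\cD$
with $\rH^1(F,\FF_2)^U$.

{\rm(iii)} The $\FF_2[L]$-module $\rH^1(F,\FF_2)$ has exactly one simple
submodule $V$. It is isomorphic to $N$, and $V^U=\cE/\cD$.
\end{proposition}

Let $X\to F$ be the compositum of the $63$ double covers given by $V$. It is
unramified and Galois, and its group $A$ is the dual of $V$. So $X$ has genus
$1+64\cdot6=385$. As $V$ is stable under $L$, the cover $X\to F/L$ is Galois,
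and its group $G$ is an extension
\begin{equation}
1\longrightarrow A\longrightarrow G\longrightarrow L\longrightarrow 1 .
\end{equation}
Thus $X$ is a Hurwitz curve; the existence of such a curve in genus $385$ is
well known \cite{Con}. Let $P$ be the inverse image of $U$ in $G$, so that
$\CC(X/P)=\CC(x)$. By Proposition~\ref{prop:V}, the coset $w$ is a non-zero
element of $V^U$. Hence $\sqrt{f_S}$ lies in $\CC(X)$ for each $S$ in $w$, and
$P$ acts on it through a character $\chi_S\colon P\to\{\pm1\}$. We define
\begin{equation}
R_S=\Ind_P^G\chi_S,\qquad e_S=\frac1{|P|}\sum_{g\in P}\chi_S(g)\,g .
\end{equation}
The first is a representation of $G$ over $\QQ$ of dimension $63$, and the
second is an idempotent of $\QQ[G]$.

\begin{proposition}\label{prop:G}
{\rm(i)} The natural map
\[
\QQ[G]\longrightarrow\QQ[L]\times\prod_{S\in w}\End_\QQ(R_S)
\]
is an isomorphism. The idempotent $e_S$ has rank one in $\End_\QQ(R_S)$ and is
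zero in all other factors.

{\rm(ii)} The group $G$ has a subgroup $H$ isomorphic to the symmetric group on
three letters. It is unique up to conjugacy and equal to its normalizer.

{\rm(iii)} Let $H_2$ and $H_3$ be subgroups of $H$ of orders $2$ and $3$. For
$K=1$, $H_2$, $H_3$ and $H$, the genus of $X/AK$ and the dimension of $R_S^K$
are as in Table~\ref{tab:ranks}.
\end{proposition}

\begin{tabel}\label{tab:ranks}
Genera and dimensions of invariants.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l||c|c|c|c|}
\hline
K & 1 & H_2 & H_3 & H\\
\hline\hline
\mbox{\rm genus of }X/AK & 7 & 3 & 1 & 0\\
\hline
\dim R_S^K & 63 & 35-|S| & 21 & 14-|S|\\
\hline
\end{array}
\]
\end{tabel}

From these two propositions we deduce the main result.

\begin{theorem}\label{thm:main}
The curve $X/H$ has genus $56$ and can be defined over $\QQ$. Over $\CC$ one has
\[
J(X/H)\sim(E_0\times E_1\times E_2\times E_3)^{10}\times(E_+\times E_-)^{8}.
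\]
The curves $X/H_3$, $X/H_2$ and $X$ have genus $127$, $185$ and $385$, and
\begin{align*}
J(X/H_3)&\sim E_0^{22}\times(E_1\times E_2\times E_3)^{21}\times(E_+\times E_-)^{21},\\
J(X/H_2)&\sim E_0^{34}\times(E_1\times E_2\times E_3)^{31}\times(E_+\times E_-)^{29},\\
J(X)&\sim E_0^{70}\times(E_1\times E_2\times E_3)^{63}\times(E_+\times E_-)^{63}.
\end{align*}
\end{theorem}

None of these four genera is in the list of \cite{PS}.

\begin{proof}
Let $S$ be in $w$. We have $X/\ker\chi_S=C_S$ and
$\varepsilon_{\ker\chi_S}=\varepsilon_P+e_S$. Since $X/P$ has genus zero, it
follows that $e_SJ(X)\sim J(C_S)$.

Let $K$ be a subgroup of $G$, and decompose $\varepsilon_K$ by
Proposition~\ref{prop:G}(i). Its component in $\QQ[L]$ is
$\varepsilon_A\varepsilon_K=\varepsilon_{AK}$. Its component in $\End_\QQ(R_S)$
is a sum of $\dim R_S^K$ orthogonal idempotents of rank one, and each of these
is conjugate to $e_S$ by a unit of $\QQ[G]$. Therefore
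\begin{equation}\label{eq:general}
J(X/K)\sim J(X/AK)\times\prod_{S\in w}J(C_S)^{\dim R_S^K}.
\end{equation}

We now determine the factors on the right. The substitutions $x\mapsto\zeta x$
and $x\mapsto1/x$ show that translating $S$, or replacing it by $-S$, does not
change the isomorphism class of $C_S$. As $-\{0,3,5,6\}=\{0,1,2,4\}$,
Proposition~\ref{prop:V}(i) and (\ref{eq:exp2}) give $J(F)\sim E_0^7$. The
curve $X/AK$ is a quotient of $F$, so its Jacobian is isogenous to a power of
$E_0$.

In (\ref{eq:coset}), the three sets with two elements give curves of genus
zero, and the four sets with four elements give $E_0,\dots,E_3$. The remaining
set gives the curve of genus two
\[
C\colon\quad y^2=x^6+x^5+x^4+x^3+x^2+x+1 .
\]
Put $u=x+1/x$ and $v_\pm=y(x\pm1)/x^2$. Then
\[
y^2/x^3=u^3+u^2-2u-1,\qquad (x\pm1)^2/x=u\pm2,
\]
so $(u,v_\pm)$ satisfies (\ref{eq:Epm}). Hence $\CC(C)$ is a biquadratic
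extension of $\CC(u)$, with quadratic subfields $\CC(u,v_+)$, $\CC(u,v_-)$ and
$\CC(x)$. By (\ref{eq:exp2}) we get $J(C)\sim E_+\times E_-$. Substituting all
this and Table~\ref{tab:ranks} in (\ref{eq:general}) gives the four isogenies,
and with them the genera. In particular $X/H$ has genus $4\cdot10+2\cdot8=56$.

It remains to descend $X/H$ to $\QQ$. Our covers of $F/L=\PP^1$ are unramified
outside $\{0,1,\infty\}$, so they can be regarded as covers over $\Qbar$. Let
$\sigma$ be in $\Gal(\Qbar/\QQ)$. By Theorem~\ref{thm:FM}, ${}^\sigma F$ is
isomorphic to $F$ over $\PP^1$. By Proposition~\ref{prop:V}(iii), $X$ is the
unique minimal non-trivial unramified cover of $F$ that has a Galois group of
exponent $2$ and is Galois over $\PP^1$. Hence ${}^\sigma X$ is isomorphic to
$X$ over $\PP^1$. By Proposition~\ref{prop:G}(ii) the same is then true for
$X/H$, and the cover $X/H\to\PP^1$ has no non-trivial automorphism. The
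isomorphisms ${}^\sigma(X/H)\to X/H$ over $\PP^1$ are thus unique. So they
satisfy Weil's cocycle condition, and they define a model over $\QQ$.
\end{proof}

\section{The proof of Proposition~\ref{prop:V}.}

We begin by counting fixed points on $F$. Let $K$ be a subgroup of $L$ of order
$2$ or $3$. The points of $F$ with a stabilizer of that order form one orbit,
isomorphic to $L/K$, and $K$ fixes no point outside this orbit. So the number
of fixed points of $K$ is its index in its normalizer. This index is $4$ if
$|K|=2$, and $6$ if $|K|=3$. The Riemann--Hurwitz formula
\begin{equation}\label{eq:RH}
2g(Z)-2=|K|\,\bigl(2g(Z/K)-2\bigr)+\sum_{1\neq k\in K}|Z^k|,
\end{equation}
which holds for any finite group $K$ of automorphisms of a curve $Z$, now gives
the following table.

\begin{tabel}\label{tab:F}
Some quotients of $F$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l||c|c|c|c|}
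\hline
K & \mbox{\rm order }2 & \mbox{\rm order }3 & \SL_2(\FF_2) & U\\
\hline\hline
\sum_{k\neq1}|F^k| & 4 & 12 & 24 & 28\\
\hline
\mbox{\rm genus of }F/K & 3 & 1 & 0 & 0\\
\hline
\end{array}
\]
\end{tabel}

Consider part (i). The four fixed points of an involution of $U$ form one
$U$-orbit, because $U$ is abelian. Hence $F\to F/U$ has seven branch points,
one for each involution, and $T$ permutes them transitively. As $F/U$ has genus
zero, we can choose $x$ so that $T$ acts through the seventh roots of unity and
the branch points are the $\zeta^j$. By Kummer theory, the Galois extensions of
$\CC(x)$ of exponent $2$ that are unramified outside the $\zeta^j$ correspond
to the subgroups of $\cE$, by adjoining the square roots of the $f_S$. The
subgroup that corresponds to $\CC(F)$ has order $8$ and is stable under
translation. As a module for $T$, the group $\cE$ is isomorphic to
\begin{equation}\label{eq:E}
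\FF_2[z]/(z^3+z+1)\;\oplus\;\FF_2[z]/(z^3+z^2+1).
\end{equation}
It therefore has just two submodules of order $8$, namely $\cD$ and $-\cD$.
After replacing $x$ by $1/x$ if necessary, we obtain (i).

We turn to (ii). Each $f_S$ has even order at every point of $F$, so adjoining
its square root gives an unramified cover. The class of this cover is fixed by
$U$, and it is zero exactly when $S$ is in $\cD$. This gives a $T$-equivariant
injection of $\cE/\cD$ into $\rH^1(F,\FF_2)^U$.

Conversely, let $F'\to F$ be an unramified double cover whose class is fixed by
$U$. The lifts to $F'$ of the elements of $U$ form a group $U'$ of order $16$,
in which the covering involution is central. Let $s$ be an involution of $U$.
It has a fixed point on $F$, so one of its two lifts has a fixed point on $F'$.
The square of this lift is a covering transformation of $F'\to F$ with a fixed
point, hence is the identity. The other lift is the product of the first with
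the covering involution, so it too has order $2$. Thus $U'$ has exponent $2$.
The cover $F'\to F'/U'=F/U$ is unramified outside the $\zeta^j$, so $\CC(F')$
is generated over $\CC(x)$ by square roots of some of the $f_S$. This proves
(ii).

For (iii) we use the list of simple $\FF_8[L]$-modules, due to Brauer and
Nesbitt \cite{BN} (see also \cite{St}). They are absolutely simple, and they
are the eight tensor products over $\FF_8$
\begin{equation}
N_I=\bigotimes_{i\in I}N^{(2^i)},\qquad I\subset\{0,1,2\},
\end{equation}
where $N^{(2^i)}$ is the twist of $N$ by $t\mapsto t^{2^i}$. The space $N_I^U$
is a line, on which $\mathrm{diag}(t,t^{-1})$ acts as $\prod_{i\in I}t^{2^i}$.

Let $V$ be any simple submodule of $\rH^1(F,\FF_2)$. As $U$ is a $2$-group,
$V^U$ is not zero. It is a $T$-submodule of $\cE/\cD$, and by (\ref{eq:E}) the
latter is simple and non-trivial. Hence $V^U=\cE/\cD$. Any two simple
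submodules therefore meet non-trivially, and so $V$ is unique.

The module $\FF_8\otimes V$ is the direct sum of the distinct Galois conjugates
of some $N_I$. If $|I|$ were $0$ or $3$, then $T$ would act trivially on $V^U$,
because $t^7=1$. We have just seen that it does not. Suppose that $|I|=2$, and
let $\rho$ in $L$ have order $3$. Then $N_I$ has three conjugates. On each of
them $\rho$ has eigenvalues $1,1,\omega,\omega^2$, with $\omega$ a primitive
cube root of unity. So $V^\rho$ has dimension $6$. But $\rho$ has odd order,
and hence
\[
\rH^1(F,\FF_2)^\rho\cong\rH^1(F/\langle\rho\rangle,\FF_2),
\]
which has dimension $2$ by Table~\ref{tab:F}. This is a contradiction. We
conclude that $|I|=1$, which means that $V$ is isomorphic to $N$ as an
$\FF_2[L]$-module. \qed

\medskip
The compositum of the seven covers in (ii) is a generalized Fermat curve of
genus $49$. The Jacobians of such curves are studied by Carvacho, Hidalgo and
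Quispe \cite{CHQ}, who give a completely decomposable example in that genus.
Part (iii) is what allows us to pass from these seven covers to $63$ of them
without meeting a new Prym variety.

\section{The proof of Proposition~\ref{prop:G}.}

We regard $V$ as the group of characters of $A$. An irreducible complex
representation of $G$ either factors through $L$, or contains a non-trivial
character of $A$. In the second case it contains $w$, since $L$ is transitive
on the non-zero elements of $V$. The stabilizer of $w$ in $G$ is $P$. By
Clifford theory, induction from $P$ to $G$ is a bijection between the
irreducible representations of these two groups that contain $w$. The group
$P/\ker w$ is the Galois group of $\CC(x)(\sqrt{f_S}:S\in\cD\cup w)$ over
$\CC(x)$. It is abelian, and its characters that restrict to $w$ on $A$ are the
$\chi_S$ with $S$ in $w$.

Thus the $R_S$ are absolutely irreducible and pairwise non-isomorphic, and they
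are all the irreducible representations of $G$ that do not factor through $L$.
This gives the isomorphism in (i); the dimensions are
$32256=504+8\cdot63^2$. The rank of $e_S$ on a representation $R$ is the
multiplicity of $\chi_S$ in the restriction of $R$ to $P$. By Frobenius
reciprocity, that is the multiplicity of $R_S$ in $R$. This completes the proof
of (i).

For (ii), note that the Sylow $3$-subgroups of $G$ are cyclic, so that all
subgroups of order $3$ are conjugate. Let $H_3=\langle r\rangle$ be one of
them, and let $M$ be its normalizer. An element of $M\cap A$ commutes with $r$.
As $r$ fixes no non-zero element of $V$, it fixes no non-trivial element of
$A$, and hence $M\cap A=1$. Since $H_3$ is a Sylow subgroup of $AH_3$, the
Frattini argument shows that $M$ maps onto the normalizer in $L$ of the image
of $H_3$. So $M$ is dihedral of order $18$. It has three non-abelian subgroups
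of order $6$. They are conjugate, and each is its own normalizer in $M$. Any
non-abelian subgroup of order $6$ of $G$ that contains $H_3$ lies in $M$, and
so does its normalizer. This proves (ii).

The image of $H$ in $L$ is conjugate to $\SL_2(\FF_2)$, by the same argument
applied to $L$. So the first row of Table~\ref{tab:ranks} follows from
Table~\ref{tab:F}. For the second row we need the character of $R_S$ on $H$. We
claim that
\begin{equation}\label{eq:traces}
\tr(r\mid R_S)=0,\qquad \tr(a\mid R_S)=7-2|S|
\end{equation}
for every involution $a$ of $G$ outside $A$.

Restricted to $A$, the representation $R_S$ is the direct sum of $63$ lines,
one for each non-zero element of $V$, and $G$ permutes these lines as it
permutes those elements. The element $r$ fixes none of them, whence the first
formula.

For the second, Lemma~\ref{lem:inv} below allows us to choose $a$. Since
$X\to F$ is unramified, a point of $X$ over $x=1$ has a stabilizer of order $2$
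in $P$, which is not contained in $A$. We let $a$ be its generator. Let $T'$ be
a subgroup of $G$ of order $7$ that maps onto $T$; it normalizes $P$. The
non-zero elements of $V$ fixed by $a$ are those of $V^U$, and they form the
orbit of $w$ under $T'$. Hence
\[
\tr(a\mid R_S)=\sum_{t\in T'}\chi_S(t^{-1}at).
\]
The element $t^{-1}at$ generates an inertia group of $X\to X/P$ over a point
$x=\zeta^j$, and $j$ takes each value in $\ZZ/7\ZZ$ once as $t$ runs through
$T'$. The character $\chi_S$ is non-trivial on this inertia group exactly when
$C_S\to X/P$ is ramified over $\zeta^j$, that is, when $j$ is in $S$. The sum
is therefore $(7-|S|)-|S|$, as claimed.

From (\ref{eq:traces}) we obtain
\begin{gather*}
\dim R_S^{H_2}=\frac{63+7-2|S|}{2}=35-|S|,\qquad
\dim R_S^{H_3}=\frac{63}{3}=21,\\
\dim R_S^{H}=\frac{63+3(7-2|S|)}{6}=14-|S|.
\end{gather*}
This proves (iii), given the following lemma. \qed

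\begin{lemma}\label{lem:inv}
The involutions of $G$ outside $A$ form one conjugacy class, with $504$
elements.
\end{lemma}

\begin{proof}
We saw above that such an involution $a$ exists. Let $s$ be its image in $L$.
As the $63$ involutions of $L$ are conjugate, it is enough to show that the
involutions in $aA$ are eight in number and conjugate under $A$. On $N$, the
kernel and the image of $1+s$ coincide and have order $8$. The same then holds
on the dual module $A$. For $m$ in $A$, the element $am$ is an involution if
and only if $m$ is in the kernel of $1+s$, and it is conjugate to $a$ under $A$
if and only if $m$ is in the image of $1+s$.
\end{proof}

The lemma gives a second computation of the genus of $X/H$, without
representations. The centralizer of an involution of $H$ has order
$32256/504=64$, so this involution has $64/2=32$ fixed points on $X$. An
element of order $3$ has $|M|/3=6$ fixed points. Formula (\ref{eq:RH}) becomes
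\[
768=6\,\bigl(2g(X/H)-2\bigr)+3\cdot32+2\cdot6,
\]
and we find again that $g(X/H)=56$.

\end{document}
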